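\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[The linearized motion of a compressible liquid]{A short proof of well-posedness for the linearized motion of a compressible liquid with free surface boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A body of compressible liquid surrounded by vacuum moves according to Euler's equations
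\begin{equation}\label{euler}
\rho\,D_tV+\nabla_xp=0,\qquad D_t\rho+\rho\dv_xV=0\quad\text{in }\mathcal D_t\subset\mathbb R^n,
\qquad D_t=\pa_t+V\cdot\nabla_x .
\end{equation}
The pressure is a smooth function of the density with $p'(\rho)>0$. The boundary $\pa\mathcal D_t$ is carried by the flow, and on it $p=0$ and $\rho$ equals a constant $\overline\rho_0>0$. With $\cN$ the exterior unit normal, the physical sign condition is
\begin{equation}\label{sign}
\nabla_{\cN}\,p\le -c_0<0\qquad\text{on }\pa\mathcal D_t .
\end{equation}

Ebin \cite{E} showed that without \eqref{sign} even the incompressible problem can be ill posed. For incompressible flow, local existence in Sobolev spaces is due to Wu \cite{W1,W2} in the irrotational case. With vorticity, Christodoulou and Lindblad \cite{CL} found a priori bounds and Lindblad \cite{L1} solved the linearized equations. The compressible linearized equations were solved in \cite{L2}, and this led to local existence for \eqref{euler} in \cite{L3}. The proof in \cite{L2} splits the unknown into a gradient and a divergence free field. The first is found from the Dirichlet problem for a wave equation. The second requires an extension of \cite{L1}, where a non-elliptic operator is smoothed in a way that respects its positivity and its commutators. An iteration then couples the two parts.

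Other approaches have appeared since. Trakhinin \cite{T} treated the linearized equations in a half space as a symmetric hyperbolic system with characteristic boundary, and proved tame estimates for solutions vanishing in the past. Solutions of the nonlinear problem have been constructed by vanishing surface tension \cite{CHS}, by tangential smoothing \cite{GLL,LZ}, and recently by a regularized time discretization \cite{LuZ}. For relativistic liquids, Oliynyk \cite{O} and Miao, Shahshahani and Wu \cite{MSW} used wave equations with dynamic boundary conditions.

Here we give a short, self-contained proof of the main theorem of \cite{L2}. It needs no splitting of the unknown, no smoothing operators, and no existence or regularity theorem for hyperbolic equations.

We first recall the setting of \cite{L2}. Let $\Om$ be the unit ball and let $x(t,\cdot):\bOm\to\overline{\mathcal D}_t$ be Lagrangian coordinates, labelled so that $\rho\kappa$ is a constant $k$, where $\kappa=\det(\pa x/\pa y)$. Then $D_t$ is the time derivative at fixed $y$. In terms of the enthalpy $h=\int_{\overline\rho_0}^\rho p'(s)s^{-1}ds$, Euler's equations read
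\begin{equation}\label{lag}
D_t^2x+\nabla_xh=0,\quad \rho=k/\kappa\quad\text{in }[0,T]\times\Om,\qquad h|_\pO=0 .
\end{equation}
The linearized equations for a variation $X=\delta x$ are
\begin{equation}\label{lin}
D_t^2X+(\nabla_x^2h)X=\nabla_x\big(X\cdot\nabla_xh+p'(\rho)\dv_xX\big),\qquad \dv_xX\big|_\pO=0,
\end{equation}
with initial conditions
\begin{equation}\label{data}
X|_{t=0}=X_0,\qquad D_tX|_{t=0}=X_1 .
\end{equation}
The interior equation and the data determine a formal power series $\tilde X$ in $t$. The compatibility condition of order $m$ is
\begin{equation}\label{comp}
D_t^j\dv_x\tilde X=0\quad\text{on }\{0\}\times\pO,\qquad 0\le j<m .
\end{equation}
For an integer $r\ge0$, and with $X_\cN=X\cdot\cN$, put
\begin{equation}\label{Er}
E_r(t)=\|D_tX\|_{H^r(\Om)}+\|X\|_{H^r(\Om)}+\|\dv_xX\|_{H^r(\Om)}+\|X_\cN\|_{H^r(\pO)} .
\end{equation}
Let $\tilde N^r$ be the completion of $C^\infty(\bOm)$ in the norm given by the last three terms. (This norm involves $x(t,\cdot)$. The spaces at different times are identified in Section 2.)

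\begin{theorem}[Lindblad \cite{L2}]\label{main}
Let $x$ be a smooth solution of \eqref{lag} that satisfies \eqref{sign} for $0\le t\le T$.

\textup{(i)} If $X_0,X_1$ are smooth and satisfy \eqref{comp} for every $m$, then \eqref{lin}--\eqref{data} has a unique smooth solution on $[0,T]\times\bOm$. For every $r\ge0$ there is a constant $C_r$, depending only on $x$, $r$ and $T$, such that
\begin{equation}\label{est}
E_r(t)\le C_rE_r(0),\qquad 0\le t\le T .
\end{equation}

\textup{(ii)} If $(X_0,X_1)\in\tilde N^r\times H^r(\Om)$ satisfies \eqref{comp} with $m=r$, then \eqref{lin}--\eqref{data} has a solution with $(X,D_tX)\in C([0,T],\tilde N^r\times H^r(\Om))$, and \eqref{est} holds for it.
\end{theorem}

In \cite{L2} part (ii) is stated with compatibility of all orders. For such data the trace in \eqref{comp} is in general defined only when $j<r$, and we use only these conditions.

The proof goes as follows. Let $W=(\pa x/\pa y)^{-1}X$. The pair $u=D_tW$, $\phi=p'(\rho)\dv_yW$ solves a closed system
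\begin{equation}\label{sys}
g\,\pa_tu+Bu=\nabla_y\phi,\qquad \pa_t(\mu\phi)=\dv_yu\quad\text{in }\Om,\qquad
\pa_t(b\phi)=-y\cdot u\quad\text{on }\pO,
\end{equation}
where $g$, $\mu$ and $b$ are positive, the last one by \eqref{sign}. The three right hand sides form an antisymmetric operator that does not depend on time. So the boundary condition becomes one more evolution equation, approximate solutions need not satisfy any constraint, and time derivatives commute with all the difficult terms. Galerkin's method with polynomials therefore gives a solution that is smooth in time. Smoothness in space follows from a Neumann problem for $\phi$ and an ordinary differential equation for $u$, with no need to count derivatives. The estimate \eqref{est} is proved separately, for smooth solutions only. It comes from $n+1$ explicit vector fields and a lemma of linear algebra.

The individual ideas have been used before. The equation for $W$ and its energy are in \cite{L2}. The function $-\phi$ is Alinhac's good unknown \cite{A} for the enthalpy, and Eulerian first order systems with this energy occur in \cite{T,LuZ}. Keeping the antisymmetric part of a system free of variable coefficients is the point of view of Picard \cite{P}. It is classical to estimate tangential derivatives and the vorticity and to recover the rest from the equations, see \cite{S,CL,T}. The closest relative of our existence proof is \cite{MSW}, which combines Galerkin's method, material derivatives and Neumann estimates. Approximation by compatible smooth data goes back to Rauch and Massey \cite{RM}. The gain in simplicity comes from applying these ideas to \eqref{sys}, and from never having to prove \eqref{est} for an approximate problem.

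Besides elementary functional analysis we use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Borel's lemma} \cite[Theorem 1.2.6]{H}. Any sequence of smooth functions on $\bOm$ is the sequence of time derivatives at $t=0$ of a smooth function. Likewise, any sequence of smooth functions on $\pO$ is the sequence of normal derivatives $\pa_\nu^j\theta|_\pO$ of some $\theta\in C^\infty(\bOm)$.
\item[(B)] \emph{The trace theorem} \cite[Chapter 1]{LM}. The map $\theta\mapsto(\pa_\nu^j\theta|_\pO)_{j<r}$ is bounded from $H^r(\Om)$ onto $\prod_{j<r}H^{r-j-1/2}(\pO)$. Its kernel is the closure of $C_c^\infty(\Om)$.
\item[(C)] \emph{The Neumann problem} \cite[Chapter 2]{LM}. If $G$ is a smooth, symmetric, positive definite matrix on $\bOm$ and $s\ge1$, then $\psi\mapsto\big(\psi-\dv(G\nabla\psi),\ y\cdot G\nabla\psi|_\pO\big)$ is an isomorphism from $H^{s+1}(\Om)$ to $H^{s-1}(\Om)\times H^{s-1/2}(\pO)$.
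\end{itemize}

\section{The first order system and the lowest order energy estimate.}

From now on a dot or $\pa_t$ stands for $D_t$, and $\nabla$, $\dv$, $\curl$ are the Euclidean operators in $y$. We write $H^r$ for $H^r(\Om)$, and $\simeq$ for equivalence up to constants that depend on $x$, $r$ and $T$. Put
\[
J=\pa x/\pa y,\qquad g=J^TJ,\qquad B=2J^T\dot J,\qquad \mu=1/p'(\rho).
\]
On $\pO$ the exterior unit normal is $y$, and $\cN=J^{-T}y/|J^{-T}y|$. Since $h$ vanishes there, $\nabla h$ is a multiple of $y$, and \eqref{sign} says that
\[
\nabla h=-y/b\quad\text{on }\pO,\qquad\text{with $b$ smooth and positive.}
\]

\begin{lemma}\label{reform}
Let $W=J^{-1}X$, $u=\dot W$ and $\phi=\mu^{-1}\dv W$. Then
\begin{equation}\label{div}
\dv_xX=\mu(\phi-W\cdot\nabla h),\qquad\text{so that}\qquad
\dv_xX\big|_\pO=\frac\mu b\,(b\phi+y\cdot W),
\end{equation}
and \eqref{lin} is equivalent to
\begin{equation}\label{W}
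g\dot u+Bu=\nabla\phi\quad\text{in }\Om,\qquad b\phi+y\cdot W=0\quad\text{on }\pO .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dv_xX=\kappa^{-1}\dv(\kappa W)$ and $\nabla\kappa/\kappa=-\nabla\rho/\rho=-\mu\nabla h$, which gives \eqref{div}. Hence the right side of \eqref{lin} is $\nabla_x\phi=J^{-T}\nabla\phi$. Differentiating \eqref{lag} in $y$ gives $\ddot J=-(\nabla_x^2h)J$, so the left side is $J\ddot W+2\dot J\dot W$. Now multiply by $J^T$.
\end{proof}

Differentiating $\mu\phi=\dv W$ and the boundary condition in time gives \eqref{sys}. We write this system as $LU=0$, where $U=(u,\phi)$ and
\[
LU=\Big(g\dot u+Bu-\nabla\phi,\quad \pa_t(\mu\phi)-\dv u,\quad\big(\pa_t(b\phi)+y\cdot u\big)\big|_\pO\Big).
\]
Conversely, if $LU=0$ and $W=W_0+\int_0^tu\,d\tau$, then
\begin{equation}\label{cons}
\mu\phi-\dv W\quad\text{and}\quad(b\phi+y\cdot W)|_\pO\quad\text{are independent of }t.
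\end{equation}
If both vanish initially, we recover a solution of \eqref{W}.

Since $X_\cN=y\cdot W/|J^{-T}y|$, it follows from \eqref{div} that at each time $X\mapsto W$ identifies $\tilde N^r$ with a fixed space. This is the completion $N^r$ of $C^\infty(\bOm)$ in the norm $\|W\|_{H^r}+\|\dv W\|_{H^r}+\|y\cdot W\|_{H^r(\pO)}$. Continuity in Theorem \ref{main}(ii) refers to this identification. As $\dot X=Ju+\dot JW$, solutions of \eqref{W} satisfy
\begin{equation}\label{equiv}
E_r\simeq\|W\|_{H^r}+\|U\|_{H^r}+\|\phi\|_{H^r(\pO)} .
\end{equation}
For solutions that are not smooth, \eqref{W} is understood in the weak form: for all $v\in C^\infty(\bOm)^n$,
\begin{equation}\label{weak}
\frac d{dt}\int_\Om v\cdot gu+\int_\Om\big(v\cdot(B-\dot g)u+\phi\dv v\big)+\int_\pO b^{-1}(y\cdot W)(y\cdot v)=0 .
\end{equation}

For a triple $F=(F_1,F_2,F_3)$, let $\|F\|$ be its norm in $L^2(\Om)^n\times L^2(\Om)\times L^2(\pO)$, and set
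\[
\langle F,U\rangle=\int_\Om(F_1\cdot u+F_2\phi)+\int_\pO F_3\phi,\qquad
e(U)=\int_\Om(u\cdot gu+\mu\phi^2)+\int_\pO b\phi^2 .
\]
Since $g$, $\mu$ and $b$ are positive, $|\langle F,U\rangle|\le C\|F\|\,e(U)^{1/2}$.

\begin{lemma}\label{energy}
Every smooth $U$ satisfies $\frac d{dt}e(U)\le 2\langle LU,U\rangle+Ce(U)$.
\end{lemma}

\begin{proof}
The terms $-\int_\Om(u\cdot\nabla\phi+\phi\dv u)+\int_\pO\phi\,y\cdot u$ in $\langle LU,U\rangle$ cancel by the divergence theorem. Therefore
\[
\frac d{dt}e(U)-2\langle LU,U\rangle=\int_\Om\big(u\cdot(\dot g-2B)u-\dot\mu\phi^2\big)-\int_\pO\dot b\,\phi^2 .\qedhere
\]
\end{proof}

\section{The higher order energy estimates.}

In this section $U$ is a smooth solution of $LU=(f,0,0)$. Only $f=0$ is needed for Theorem \ref{main}, but a force costs nothing. Let $\pa=(\pa_t,\nabla)$ and
\[
\|U\|_r^2=\sum_{|\alpha|\le r}\|\pa^\alpha U(t,\cdot)\|_{L^2(\Om)}^2,\qquad \|\cdot\|_{-1}=0,\qquad
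\cE_r=\|U\|_r+\|\phi\|_{H^r(\pO)} .
\]
We use the vector fields
\[
Z_0=\pa_t,\qquad Z_a=\pa_a-y_a\,y\cdot\nabla,\quad 1\le a\le n,
\]
and write $Z^I$ for a product of $|I|$ of them, acting on each component. On the sphere, $Z_a$ is the tangential projection of $\pa_a$, so $Z_1,\dots,Z_n$ are tangent to $\pO$ and span its tangent spaces. All the fields commute with $Z_0$. The derivatives they miss are controlled by
\[
z=\big(\curl(gu),\,f\big),\qquad\text{where}\quad(\curl v)_{ac}=\pa_av_c-\pa_cv_a .
\]

\begin{lemma}\label{point}
Each $\pa^\alpha U$ with $|\alpha|\le r$ is a linear combination of the components of $Z^IU$, $|I|\le r$, and of $\pa^\beta z$, $|\beta|<r$. The coefficients are smooth on $[0,T]\times\bOm$ and independent of $U$.
\end{lemma}

\begin{proof}
Let $M_r$ denote the set of such combinations, and consider first $r=1$. Clearly $\dot U=Z_0U$ and $\nabla\phi=gZ_0u+Bu-f$ lie in $M_1$. For the matrix $P_{ac}=\pa_au^c$, the three expressions
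\[
(I-yy^T)P,\qquad \tr P,\qquad Pg-(Pg)^T
\]
lie in $M_1$. Indeed, the first has entries $Z_au^c$, the second is $\pa_t(\mu\phi)$, and the third differs from $\curl(gu)$ by terms containing only $u$.

We claim that the linear map $\Lambda$ taking a matrix $P$ to these three expressions is injective at every point. If $|y|<1$, then $I-yy^T$ is invertible. If $|y|=1$ and $\Lambda P=0$, the first expression gives $P=y\xi^T$ for some vector $\xi$. The second gives $y\cdot\xi=0$, and the third says that $g\xi$ is a multiple of $y$. Hence $\xi\cdot g\xi=0$ and $P=0$. So $\Lambda$ has the smooth left inverse $(\Lambda^T\Lambda)^{-1}\Lambda^T$, and $\nabla u\in M_1$.

Suppose now that the lemma holds for $r$. It is enough to show that $\pa M_r\subset M_{r+1}$. The only terms in question are
\[
\pa Z^IU=Z^I\pa U+[\pa,Z^I]U,\qquad |I|\le r .
\]
The first term on the right lies in $Z^IM_1\subset M_{r+1}$. The second has order at most $r$, so it lies in $M_r$.
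\end{proof}

\begin{proposition}\label{apriori}
For $r\ge0$ and $0\le t\le T$ we have $\cE_r(t)\le C\big(\cE_r(0)+\int_0^t\|f\|_r\,d\tau\big)$. If $f=0$, then
\begin{equation}\label{hom}
\|U(t)\|_{H^r}+\|\phi(t)\|_{H^r(\pO)}\le C\big(\|U(0)\|_{H^r}+\|\phi(0)\|_{H^r(\pO)}\big).
\end{equation}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{bdry}
\sum_{|I|<r}\|Z^IU\|_{L^2(\pO)}+\sum_{|I|\le r}\|Z^I\phi\|_{L^2(\pO)}\le C\cE_r .
\end{equation}
The first sum is bounded by the trace theorem. In the second, the products without a factor $Z_0$ give a norm equivalent to that of $H^r(\pO)$. The remaining products reduce to the first sum, because $\dot\phi=-(y\cdot u+\dot b\phi)/b$ on $\pO$.

Let
\[
Q=\sum_{|I|\le r}e(Z^IU)+\|z\|_{r-1}^2 .
\]
Both components of $z$ are first order expressions in $U$, since $f=g\dot u+Bu-\nabla\phi$. Together with \eqref{bdry} this gives $Q\le C\cE_r^2$. Lemma \ref{point} gives $\cE_r^2\le CQ$.

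For $|I|\le r$ we have $LZ^IU=(Z^If,0,0)+[L,Z^I]U$, because the fields are tangent to the boundary. The two interior components of $[L,Z^I]U$ have order at most $r$. The boundary component is $\pa_t[b,Z^I]\phi+[y\,\cdot\,,Z^I]u$, which contains only the terms in \eqref{bdry}. Hence
\[
\|LZ^IU\|\le C(\cE_r+\|f\|_r).
\]
Taking the curl of the first equation gives $\dot z=\big(\curl((\dot g-B)u+f),\dot f\,\big)$, so $\|\dot z\|_{r-1}$ obeys the same bound. By Lemma \ref{energy},
\[
\dot Q\le C\big(Q+Q^{1/2}\|f\|_r\big),
\]
and Gr\"onwall's inequality proves the first claim. If $f=0$, the interior equations express $\dot U$ through $U$ and $\nabla U$. Then $\|U\|_r\simeq\|U\|_{H^r}$, and \eqref{hom} follows.
\end{proof}

\section{Existence for vanishing initial data.}

\begin{proposition}\label{exist}
Suppose that $F=(F_1,F_2,F_3)$ is smooth and vanishes to infinite order at $t=0$. Then $LU=F$, $U(0)=0$ has a smooth solution on $[0,T]\times\bOm$.
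\end{proposition}

\begin{proof}
\emph{A solution that is smooth in time.} Let $\mathcal P_d$ be the space of pairs $(u,\phi)$ whose components are polynomials in $y$ of degree at most $d$. Define $U^d(t)\in\mathcal P_d$ by
\begin{equation}\label{gal}
\langle LU^d-F,Y\rangle=0\quad\text{for all }Y\in\mathcal P_d,\qquad U^d(0)=0 .
\end{equation}
This is a linear system of ordinary differential equations, in which the time derivative is multiplied by the positive definite matrix of the form $e$. Its solution is smooth on $[0,T]$ and vanishes to infinite order at $t=0$.

Apply $\pa_t^j$ to \eqref{gal} and then take $Y=\pa_t^jU^d(t)$. The operators $\nabla$, $\dv$ and $y\,\cdot$ commute with $\pa_t$, so
\[
\|[L,\pa_t^j]U^d\|^2\le C\sum_{i\le j}e(\pa_t^iU^d).
\]
Lemma \ref{energy} and Gr\"onwall's inequality now give $e(\pa_t^jU^d)\le C_j$ for every $j$, uniformly in $d$ and $t$. Taking instead $Y=(\nabla\pa_t^j\phi^d,0)\in\mathcal P_d$ gives
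\[
\|\nabla\pa_t^j\phi^d\|_{L^2}\le\|\pa_t^j(g\dot u^d+Bu^d-F_1)\|_{L^2}\le C_j' .
\]
So a subsequence converges weakly in $H^j((0,T),L^2\times H^1)$ for every $j$. The limit $U$ belongs to $C^\infty([0,T],L^2\times H^1)$, and $U(0)=0$. In \eqref{gal} we integrate the term $\dv u^d$ by parts and pass to the limit. Since polynomials are dense in $H^1$, we obtain
\begin{gather}
\dot u=g^{-1}(\nabla\phi-Bu+F_1),\label{ode}\\
\int_\Om u\cdot\nabla\chi=\int_\Om\big(F_2-\pa_t(\mu\phi)\big)\chi+\int_\pO\big(F_3-\pa_t(b\phi)\big)\chi\qquad\text{for all }\chi\in H^1 .\label{w2}
\end{gather}

\emph{Smoothness in space.} Let $\psi=S(t)(v,q,q')\in H^1$ be the solution of
\[
\int_\Om\big(g^{-1}\nabla\psi\cdot\nabla\chi+\psi\chi\big)=\int_\Om(v\cdot\nabla\chi+q\chi)+\int_\pO q'\chi\qquad\text{for all }\chi\in H^1 .
\]
By the Riesz representation theorem, $S(t)$ is bounded from $L^2\times L^2\times L^2(\pO)$ to $H^1$. By (C), applied to the data $(q-\dv v,\ q'+y\cdot v)$, it is also bounded from $H^s\times H^{s-1}\times H^{s-1/2}(\pO)$ to $H^{s+1}$ for $s\ge1$. In both cases $S(t)$ is smooth in $t$ in operator norm, since it is obtained by inverting a smooth family of isomorphisms.

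Differentiating \eqref{w2} in $t$ and inserting \eqref{ode}, we find that $\phi=Ku+\phi_*$, where
\[
Ku=S\big(g^{-1}Bu,\,0,\,0\big),\qquad
\phi_*=S\big(-g^{-1}F_1,\ \phi+\dot F_2-\pa_t^2(\mu\phi),\ \dot F_3-\pa_t^2(b\phi)\big).
\]
Suppose that $\phi\in C^\infty([0,T],H^s)$ for some $s\ge1$, as we know for $s=1$. Then $\phi_*\in C^\infty([0,T],H^{s+1})$, and \eqref{ode} reads
\[
\dot u=g^{-1}(\nabla K-B)u+g^{-1}(\nabla\phi_*+F_1),\qquad u(0)=0 .
\]
Here $g^{-1}(\nabla K-B)$ is a smooth family of bounded operators both on $L^2$ and on $H^s$, and the last term is in $C^\infty([0,T],H^s)$. This linear ordinary differential equation therefore has a solution in $C^\infty([0,T],H^s)$, and by uniqueness in $L^2$ that solution is $u$. Hence $\phi=Ku+\phi_*\in C^\infty([0,T],H^{s+1})$.

By induction on $s$ and Sobolev's lemma, $U$ is smooth. Integrating by parts in \eqref{w2} then gives the last two components of $LU=F$.
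\end{proof}

\section{The compatibility conditions.}

Let $W_0$ and $U_0=(u_0,\phi_0)$ be the initial values given by Lemma \ref{reform}, that is,
\[
W_0=J^{-1}X_0,\qquad u_0=J^{-1}(X_1-\dot JW_0),\qquad \phi_0=\mu^{-1}\dv W_0\qquad\text{at }t=0 .
\]
The interior equations in \eqref{sys} determine the formal derivatives $\pa_t^jU|_{t=0}=A_jU_0$, where $A_j$ is a differential operator of order $j$. Using these, define boundary operators of order $j$ by
\[
T_0U_0=b\phi_0\big|_\pO,\qquad
T_jU_0=\pa_t^{j-1}\big(\pa_t(b\phi)+y\cdot u\big)\big|_{\{0\}\times\pO},\quad j\ge1 .
\]
For $j<r$, $T_j$ is bounded from $H^r$ to $H^{r-j-1/2}(\pO)$. By \eqref{div}, the compatibility condition of order $m$ consists of the first $m$ of the equations
\begin{equation}\label{T}
T_0U_0+y\cdot W_0=0,\qquad T_1U_0=0,\qquad T_2U_0=0,\qquad\dots
\end{equation}
The next lemma corrects all of these at once, at a cost that depends only on the first $r$. It is needed only for part (ii) of the theorem.

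\begin{lemma}\label{lift}
Let $r\ge0$. For any $\tau_0,\tau_1,\ldots\in C^\infty(\pO)$ and any $\varepsilon>0$ there is a smooth pair $Y$ on $\bOm$ such that
\[
T_jY=\tau_j\quad\text{for all }j\ge0,\qquad \|Y\|_{H^r}\le C\sum_{j<r}\|\tau_j\|_{H^{r-j-1/2}(\pO)}+\varepsilon,
\]
where $C$ depends only on $x$ and $r$.
\end{lemma}

\begin{proof}
In $A_j$, the coefficient of $\pa_\nu^j$ on $\pO$ is the $j$th power of the matrix $(u,\phi)\mapsto(g^{-1}y\,\phi,\ \mu^{-1}y\cdot u)$, taken at $t=0$. This matrix has the eigenvector $(w,1)$ with eigenvalue $\lambda$, where
\[
\lambda=(\mu^{-1}y\cdot g^{-1}y)^{1/2}>0,\qquad w=\lambda^{-1}g^{-1}y .
\]
Extend $w$ smoothly to $\bOm$ and look for $Y=(\theta w,\theta)$ with a scalar function $\theta$. Then
\[
T_jY=b\lambda^j\theta_j+\sum_{i<j}T_{ji}\theta_i,\qquad\text{where}\quad\theta_i=\pa_\nu^i\theta|_\pO,
\]
and $T_{ji}$ is a differential operator on $\pO$ of order at most $j-i$. The equations $T_jY=\tau_j$ thus determine smooth functions $\theta_0,\theta_1,\dots$ one after another, and
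\[
\sum_{j<r}\|\theta_j\|_{H^{r-j-1/2}(\pO)}\le C\sum_{j<r}\|\tau_j\|_{H^{r-j-1/2}(\pO)} .
\]
By (A) there is a smooth $\theta$ with these normal derivatives. By (B) and the open mapping theorem, its distance in $H^r$ to $C_c^\infty(\Om)$ is at most a constant times the left side. (For $r=0$ the distance is zero.) Subtracting a nearly closest element of $C_c^\infty(\Om)$ from $\theta$ changes no $T_jY$ and gives the bound.
\end{proof}

\section{The proof of Theorem \ref{main}.}

We begin by observing that
\begin{equation}\label{solve}
\text{if $U_0$ is smooth and $T_jU_0=0$ for all $j\ge1$, then $LU=0$, $U(0)=U_0$ has a smooth solution.}
\end{equation}
Indeed, by (A) there is a smooth $\tilde U$ with $\pa_t^j\tilde U|_{t=0}=A_jU_0$ for all $j$. All three components of $L\tilde U$ vanish to infinite order at $t=0$. So we can add to $\tilde U$ the solution given by Proposition \ref{exist} for $F=-L\tilde U$.

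\emph{Part} (i). All of the equations \eqref{T} hold. Let $U$ be given by \eqref{solve} and put $W=W_0+\int_0^tu\,d\tau$. By \eqref{cons} and Lemma \ref{reform}, $X=JW$ is a smooth solution of \eqref{lin}--\eqref{data}. For any smooth solution, \eqref{est} follows from \eqref{equiv}, \eqref{hom} and
\begin{equation}\label{int}
\|W(t)\|_{H^r}\le\|W(0)\|_{H^r}+\int_0^t\|u\|_{H^r}\,d\tau .
\end{equation}
This estimate also gives uniqueness.

\emph{Part} (ii). Now $W_0\in N^r$, $U_0\in H^r$, and the first $r$ equations in \eqref{T} hold. Choose smooth $W_0^\ell\to W_0$ in $N^r$ and smooth $U_0^\ell\to U_0$ in $H^r$. Let $\tau_j^\ell$ be the left sides of \eqref{T} for these data. For $j<r$ they tend to zero in $H^{r-j-1/2}(\pO)$. Subtract from $U_0^\ell$ the pair $Y$ given by Lemma \ref{lift} for $\tau_j=\tau_j^\ell$ and $\varepsilon=1/\ell$. After this correction we still have $U_0^\ell\to U_0$ in $H^r$, and $W_0^\ell,U_0^\ell$ satisfy all of \eqref{T}. In particular $\phi_0^\ell|_\pO=-y\cdot W_0^\ell/b$ converges in $H^r(\pO)$.

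Let $U^\ell$ be the solution \eqref{solve} with data $U_0^\ell$, and put $W^\ell=W_0^\ell+\int_0^tu^\ell\,d\tau$. Applying \eqref{hom} to differences shows that $U^\ell$ converges in $C([0,T],H^r)$ and $\phi^\ell|_\pO$ converges in $C([0,T],H^r(\pO))$. By \eqref{cons},
\[
y\cdot W^\ell=-b\phi^\ell\quad\text{on }\pO,\qquad
\dv W^\ell-\mu\phi^\ell=\dv W_0^\ell-\mu(0)\phi_0^\ell\longrightarrow0\quad\text{in }H^r .
\]
Hence $(W^\ell,\dot W^\ell)$ converges in $C([0,T],N^r\times H^r)$. The limit $(W,u)$ has the prescribed initial values, and $\phi=\lim\phi^\ell$ equals $\mu^{-1}\dv W$. Each triple $W^\ell,u^\ell,\phi^\ell$ satisfies \eqref{W}, \eqref{weak}, \eqref{hom} and \eqref{int}. In the limit we obtain \eqref{weak} and \eqref{est}, and for $r\ge1$ also the boundary condition in the sense of traces. So $X=JW$ is the required solution. \qed

\begin{remark}
The argument for part (i) also gives the inhomogeneous version of the theorem, \cite[Theorem 3.1]{L2}. Suppose a smooth force $f$ is added to the right side of the first equation in \eqref{W}, and the data are compatible with it to all orders. Let $\tilde U$ have the Taylor series of the formal solution, and apply Proposition \ref{exist} with $F=(f,0,0)-L\tilde U$ to obtain a smooth solution. The norm used in that theorem is equivalent to $\cE_r+\|W\|_{H^r}$. By Proposition \ref{apriori} and \eqref{int}, it is bounded by a constant times the sum of its initial value and $\int_0^t\|f\|_r\,d\tau$.
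\end{remark}

\end{document}
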